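# The worst case of greedy vector balancing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czerwiński, Dadush, Ergen, Ghosh, Lasota and Orlikowski proved that greedy vector balancing on a finite set $T$ of unit vectors in $\mathbb R^d$ stays within distance $(2/\delta_T)^{d-1}$ of the origin. They gave a lower bound of order $\sqrt d/\delta_T$ and asked to close the gap. We remove the exponential factor from the upper bound, obtaining $d\,\delta_T^{-(d-1)}$ in general and $3\,\delta_T^{-(d-1)}$ when $\delta_T\le 1/2$. We construct sets on which greedy reaches $(6\delta_T)^{-(d-1)}$, so the exponent $d-1$ is optimal in every dimension. We also prove a determinant bound that is optimal within a factor of 2. For $T=\{0,1\}^d$ it improves the bound $d^{d^2/2+o(d^2)}$ to $2d^{d/2+1}$, and we show that the true order is $d^{d/2+o(d)}$.

## 1. Introduction

Let $T\subset\mathbb R^d$ be finite. A *greedy step* is a move
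$$x\mapsto x+\alpha t,\qquad t\in T,\quad |\alpha|\le 1,\quad \alpha\langle x,t\rangle\le 0 .$$
As in [1], let $G(T)$ be the supremum of the Euclidean norm $\|x\|$ over all points reachable from $0$ by greedy steps.

We also consider the *unscaled game*. An adversary presents $t\in T$, and the algorithm makes a greedy step with $\alpha=\pm1$. In a *tie*, meaning $\langle x,t\rangle=0$, the algorithm may choose either sign. Let $G_*(T)$ be the supremum of the norms that the adversary can force from $0$, however ties are broken. Clearly $G_*(T)\le G(T)$.

For a finite set $T$ of unit vectors, put
$$\delta_T=\min\{\operatorname{dist}(t,\operatorname{span}S): S\subseteq T,\ t\in T\setminus\operatorname{span}S\}.$$
If $T$ spans $\mathbb R^d$, also put
$$\mu_T=\min\{|\det(t_1,\dots,t_d)| : t_1,\dots,t_d\in T\text{ linearly independent}\}.$$
Gram–Schmidt gives $\mu_T\ge\delta_T^{d-1}$. Let $\Gamma(d,\delta)$ be the supremum of $G(T)$ over finite sets $T$ of unit vectors in $\mathbb R^d$ with $\delta_T\ge\delta$.

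### Previous results

The best bounds I know in these parameters are those of Czerwiński et al. [1]:
$$\frac{\sqrt{\lfloor d/2\rfloor}}{\delta}\le\Gamma(d,\delta)\le\Big(\frac2\delta\Big)^{d-1},\qquad G(\{0,1\}^d)\le d^{d^2/2+o(d^2)}.$$
The upper bound on $\Gamma$ is their main theorem, and closing the gap is their concluding question.

Boundedness itself is older. For unscaled steps it is the perceptron cycling theorem, proved by Block and Levin [2] after work of Efron and of Minsky and Papert. Amaldi and Hauser [3] allow scaled steps and give an explicit bound in terms of a condition number of a homogenized constraint matrix. I rely on the account of that result in [4], and make no instance-by-instance comparison with it. The lower bounds below apply to any estimate, including theirs.

Harks [4] recently treated a more restrictive selection rule, in which the update must nearly minimize a linear score. Related boundedness results for products of projections appear in [7, 8].

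### New results

**Theorem 1 (upper bounds).** Let $d\ge2$, let $T$ be a finite set of unit vectors spanning $\mathbb R^d$, and let $\delta=\delta_T$. Then

- **(a)** $\displaystyle G(T)\le \delta^{-(d-1)}+\sum_{j=1}^{d-1}\delta^{-j}$;
- **(b)** $\displaystyle G(T)\le \frac{2\sqrt{d-1}}{\mu_T}$.

More generally, if $B$ is either right-hand side, every point $x$ reachable by greedy steps from a point $x_0$ satisfies $\|x\|^2\le\|x_0\|^2+B^2$.

The bound in (a) is at most $d\,\delta^{-(d-1)}$, and at most $3\,\delta^{-(d-1)}$ if $\delta\le1/2$. It therefore improves the main theorem of [1] by a factor of at least $2^{d-1}/d$ for every $T$. It increases with $d$ and decreases with $\delta$, so it also bounds $\Gamma(d,\delta)$.

**Theorem 2 (lower bounds).** Let $d\ge2$.

- **(a)** For every $\mu\in(0,1]$ there is a basis $T$ of $\mathbb R^d$ consisting of unit vectors, with $\mu_T=\mu$ and $G(T)\ge\sqrt{d-1}/\mu$.
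- **(b)** For every $\delta\in(0,1/6]$ there is a set $T$ of at most $2d-1$ unit vectors in $\mathbb R^d$ with $\delta_T\ge\delta$ and
$$G(T)\ge(6\delta)^{-(d-1)},\qquad G_*(T)\ge\tfrac17(6\delta)^{-(d-1)}.$$
- **(c)** For every $\delta\in(0,1)$ we have $\Gamma(d,\delta)\ge2^{\lfloor(1-\delta)d/8\rfloor}$.

Thus Theorem 1(b) is optimal within a factor of 2 for every $d$ and $\mu$. In terms of $\delta$ we obtain the following.

**Corollary 3.** For $d\ge2$ and $0<\delta\le1/6$,
$$(6\delta)^{-(d-1)}\le\Gamma(d,\delta)\le3\,\delta^{-(d-1)}.$$
Moreover, $\log\Gamma(d,\delta)=\Theta(\log d+d\log(1/\delta))$ uniformly over $d\ge2$ and $0<\delta\le1$.

**Theorem 4 (binary vectors).**
$$d^{d/2-o(d)}\le G_*(\{0,1\}^d)\le G(\{0,1\}^d)\le2d^{d/2+1}.$$

The proofs are self-contained, except that the lower bound in Theorem 4 uses a theorem of Alon and Vu.

## 2. Proof of Theorem 1

Induction on dimension goes back to [2], and [1] builds an invariant convex body recursively from the subspaces spanned by $T$. We use the same subspaces, but combine them into one explicit potential function.

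A *flat* is a subspace spanned by a subset of $T$, including $\{0\}$. Assign a radius to each flat by induction on dimension. Put $R(\{0\})=0$. For a flat $V\ne\{0\}$, define $R(V)>0$ by
$$R(V)^2=\max_{U,t}\left[R(U)^2+\Big(\frac{1+c\,R(U)}{s}\Big)^2\right].\tag{1}$$
The maximum is over flats $U$ and vectors $t\in T\setminus U$ with $V=U+\mathbb Rt$, where $s=\operatorname{dist}(t,U)$ and $c=\sqrt{1-s^2}$. Every proper flat can be extended, and extension increases the radius. So the largest radius is $R(\mathbb R^d)$.

Define
$$F_U(x)=\operatorname{dist}(x,U)^2+R(U)^2,\qquad F(x)=\max_{U\text{ flat}}F_U(x).$$
The function $F$ is convex. Since $F_{\{0\}}(x)=\|x\|^2$, we have
$$\|x\|^2\le F(x)\le\|x\|^2+R(\mathbb R^d)^2.\tag{2}$$

**Lemma 5.** If $t\in T$ and $|\langle x,t\rangle|\le1$, then $x$ minimizes $F$ on the line $x+\mathbb Rt$.

*Proof.* It suffices to find a flat $V$ containing $t$ with $F_V(x)=F(x)$. Indeed, $F_V$ is then constant on the line, and $F\ge F_V$ everywhere.

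Choose $U$ with $F_U(x)=F(x)$. If $t\in U$ we are done. Otherwise let $V=U+\mathbb Rt$ and write $t=u+s\nu$, where $u\in U$, $\|u\|=c$, and $\nu$ is a unit vector orthogonal to $U$.

The inequality $F_U(x)\ge\|x\|^2$ says that the projection of $x$ onto $U$ has norm at most $R(U)$. Hence
$$s\,|\langle x,\nu\rangle|\le|\langle x,t\rangle|+|\langle x,u\rangle|\le1+c\,R(U).$$
By (1),
$$F_V(x)-F_U(x)=R(V)^2-R(U)^2-\langle x,\nu\rangle^2\ge0 .$$
So $F_V(x)=F(x)$. ∎

**Lemma 6.** A greedy step does not increase $F$.

*Proof.* Let $x'=x+\alpha t$ be a greedy step and put $\beta=\langle x,t\rangle$, so that $\alpha\beta\le0$.

If $|\alpha|\ge|\beta|$, then $|\langle x',t\rangle|=|\alpha+\beta|\le1$. Lemma 5, applied at $x'$, gives $F(x')\le F(x)$.

If $|\alpha|<|\beta|$, then $x'$ lies on the segment from $x$ to $x-\beta t$. Lemma 5 gives $F(x-\beta t)\le F(x)$, and convexity gives $F(x')\le F(x)$. ∎

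By Lemma 6 and (2), every $x$ reachable from $x_0$ satisfies
$$\|x\|^2\le\|x_0\|^2+R(\mathbb R^d)^2.$$
It remains to estimate $R(\mathbb R^d)$.

Following maximizers in (1) downwards gives a basis $t_1,\dots,t_d\in T$ with the following property. Put $U_k=\operatorname{span}(t_1,\dots,t_k)$, $r_k=R(U_k)$, $s_k=\operatorname{dist}(t_k,U_{k-1})$ and $c_k=\sqrt{1-s_k^2}$. Then $r_0=0$, $r_1=s_1=1$, and
$$s_k^2r_k^2=r_{k-1}^2+2c_kr_{k-1}+1.\tag{3}$$

**Part (a).** Since $s_k\ge\delta$ and $c_k\le1$, equation (3) gives $r_k\le(r_{k-1}+1)/\delta$. Iterating from $r_1=1$ gives the claim.

**Part (b).** Put $v_0=1$, $v_k=s_1\cdots s_k$ and $\rho_k=v_kr_k$. Then $v_d=|\det(t_1,\dots,t_d)|\ge\mu_T$. Multiplying (3) by $v_{k-1}^2$ gives
$$\rho_k^2=(\rho_{k-1}+c_kv_{k-1})^2+v_k^2 .$$
Let $a_k=\sum_{j=1}^kc_jv_{j-1}$ and $b_k=(\sum_{j=1}^kv_j^2)^{1/2}$. Then $\rho_k\le a_k+b_k$ by induction, since
$$\rho_k\le\sqrt{(a_k+b_{k-1})^2+v_k^2}\le a_k+\sqrt{b_{k-1}^2+v_k^2}=a_k+b_k .$$
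We have $c_1=0$ and $c_j^2v_{j-1}^2=v_{j-1}^2-v_j^2$. Cauchy–Schwarz therefore gives $a_d^2\le(d-1)(1-v_d^2)$. Also $b_d^2\le d-1+v_d^2$. As $d\ge2$,
$$\rho_d^2\le2(a_d^2+b_d^2)\le4(d-1).$$
Hence $r_d=\rho_d/v_d\le2\sqrt{d-1}/\mu_T$. ∎

## 3. Tools for the lower bounds

In the *scaled game* the adversary may make any greedy step. This is the game measured by $G$. The definition and the two lemmas below apply to both the scaled and the unscaled game.

Say that $S\subseteq T$ **forces** $\langle x,y\rangle\ge A$ if, *from every starting point*, the adversary can reach a point $x$ satisfying this inequality in finitely many steps, using only vectors of $S$. We use two facts repeatedly.

- By the symmetry $x\mapsto-x$, the set $S$ then also forces $\langle x,y\rangle\le-A$.
- Steps from $S$ do not change the component of $x$ orthogonal to $\operatorname{span}S$.

For $t\ne0$, let $Q_t$ be the orthogonal projection onto $t^\perp$.

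**Lemma 7 (projection).**

1. From any point $x$, by presenting only $t$, the adversary can reach a point $x'$ with $\langle x',y\rangle\ge\langle x,Q_ty\rangle$.
2. If $y\in\operatorname{span}S$ and $\varepsilon>0$, then $S$ forces $\langle x,y\rangle\ge-\varepsilon$.

Neither strategy encounters a tie.

*Proof.* For part 1, present $t$ as long as the current point $x'$ has $\langle x',t\rangle\langle t,y\rangle<0$. Each step increases this product by $\|t\|^2|\langle t,y\rangle|$, so the process stops. The quantity $\langle x',Q_ty\rangle$ never changes. At the end,
$$\langle x',y\rangle=\langle x',Q_ty\rangle+\frac{\langle x',t\rangle\langle t,y\rangle}{\|t\|^2}\ge\langle x,Q_ty\rangle.$$

For part 2 we use the classical convergence of cyclic projections. Let $Q$ be the product of all $Q_t$ with $t\in S\setminus\{0\}$, in any order. It maps $\operatorname{span}S$ to itself. It strictly shortens every nonzero vector of that space, because a vector that is not shortened is orthogonal to all of $S$. By compactness its norm on $\operatorname{span}S$ is less than 1, so $Q^ny\to0$.

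Given the starting point $x_0$, choose $n$ with $\langle x_0,Q^ny\rangle\ge-\varepsilon$. Then use part 1 to remove the factors of $Q^n$ one at a time, from the left. ∎

The next lemma generalizes the planar zigzag used in the lower bound of [1].

**Lemma 8 (pumping).** Let $t=u+h\nu$, where $h>0$ and $\nu$ is a unit vector orthogonal to $S$ and to $u$. If $S$ forces $\langle x,u\rangle\ge A$, then $S\cup\{t\}$ forces $\langle x,\nu\rangle\ge A/h$.

*Proof.* Suppose $\langle x,\nu\rangle<A/h$. Use $S$ to reach $\langle x,u\rangle\le-A$, which leaves $\langle x,\nu\rangle$ unchanged. Now $\langle x,t\rangle<0$. Present $t$. It must be added, and $\langle x,\nu\rangle$ increases by $h$. Repeat as needed. ∎

**Proof of Theorem 2(a).** Put $c=\sqrt{1-\mu^2}$ and $u=c(e_1+\dots+e_{d-1})/\sqrt{d-1}$. Let
$$T=\{e_1,\dots,e_{d-1},\,u+\mu e_d\}.$$
Then $\mu_T=\mu$.

In the scaled game the adversary can set each of the first $d-1$ coordinates to $0$ and then to $1$. Thus $\{e_1,\dots,e_{d-1}\}$ forces $\langle x,u\rangle\ge c\sqrt{d-1}$. By Lemma 8 we can reach $\langle x,e_d\rangle\ge c\sqrt{d-1}/\mu$. Setting the other coordinates to $1$ again gives
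$$\|x\|^2\ge(d-1)(1+c^2/\mu^2)=(d-1)/\mu^2 .\qquad∎$$

## 4. Proof of Theorem 2(b)

Pumping gains a factor of order $1/\delta$ in a new direction. One auxiliary vector then turns this gain, at constant loss, into the direction needed for the next pump. We omit the auxiliary vector periodically, which keeps $\delta_T$ from deteriorating as $d$ grows.

### 4.1 The construction

Put
$$s=2\delta\le\tfrac13,\qquad c=\sqrt{1-s^2}>0.94,\qquad q=c+s,\qquad m=\lfloor1/(3s)\rfloor+1\ge2 .$$
Then $1<q\le1+s$, and so
$$q^{m-1}\le e^{1/3}<\sqrt2.\tag{4}$$
Call an index $k\in\{2,\dots,d\}$ *linked* if $m$ does not divide $k-1$. Define
$$t_1=e_1,\qquad t_k=c\,t_{k-1}+s\,e_k\quad(2\le k\le d),\qquad w_k=\frac{t_{k-1}-e_k}{\sqrt2}\quad(k\text{ linked}).$$
These are unit vectors, because $e_k\perp t_{k-1}$. Let $T$ be the set of all of them, and let $T_k$ consist of those with index at most $k$. Then $\operatorname{span}T_k=\operatorname{span}(e_1,\dots,e_k)$, and $t_1,\dots,t_d$ is a basis of $\mathbb R^d$.

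### 4.2 The set satisfies $\delta_T\ge\delta$

Let $S\subseteq T$ and $t\in T\setminus\operatorname{span}S$. Since $T$ spans $\mathbb R^d$, some hyperplane $H$ spanned by vectors of $T$ contains $S$ but not $t$. It suffices to show that $\operatorname{dist}(t,H)\ge\delta$.

For any vector $f$, write $f_k=\langle f,t_k\rangle$. These numbers determine $f$ and may be prescribed freely. We have $\langle f,e_1\rangle=f_1$. For $k\ge2$,
$$\langle f,e_k\rangle=\frac{f_k-cf_{k-1}}s,\qquad\langle f,w_k\rangle=\frac{qf_{k-1}-f_k}{s\sqrt2}\quad(k\text{ linked}).\tag{5}$$

Now let $f$ be a normal vector of $H$. Let $i$ be the first index with $f_i\ne0$, and scale $f$ so that $f_i=1$. Let $j\ge i$ be maximal such that $w_{i+1},\dots,w_j$ all exist and lie in $H$. There are at most $m-1$ consecutive linked indices, so $j-i\le m-1$. By (5), $f_k=q^{k-i}$ for $i\le k\le j$.

We claim that $f_k=0$ for $k>j$. Define $f'$ by $f'_k=f_k$ for $k\le j$ and $f'_k=0$ for $k>j$. Then $f'$ is orthogonal to every $t_k\in H$. If $w_k\in H$, then $k\ne j+1$ by the choice of $j$, and (5) gives $\langle f',w_k\rangle=0$ both for $k\le j$ and for $k\ge j+2$. So $f'$ is orthogonal to $T\cap H$, which spans $H$. As $f'_i=f_i$, we get $f'=f$, proving the claim.

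It follows that every nonzero $\langle f,t_k\rangle$ is at least 1. Also, $\langle f,w_k\rangle$ can be nonzero only for $k\in\{i,j+1\}$, and then its absolute value is at least $1/(s\sqrt2)\ge1$. Hence $|\langle f,t\rangle|\ge1$.

Put $Z=q^{2(j-i)}$, so that $Z\le2$ by (4). By (5), the only possibly nonzero coordinates of $f$ are:

- coordinate $i$, which is $1/s$, or $1$ if $i=1$;
- coordinates $k$ with $i<k\le j$, which are $q^{k-1-i}$;
- coordinate $j+1$, if $j<d$, which is $-cq^{j-i}/s$.

Since $q^2-1=2sc\ge s^2$,
$$\|f\|^2\le\frac1{s^2}+\frac{Z-1}{q^2-1}+\frac{Z}{s^2}\le\frac{2Z}{s^2}\le\frac1{\delta^2}.$$
Therefore $\operatorname{dist}(t,H)=|\langle f,t\rangle|/\|f\|\ge\delta$.

### 4.3 Growth

Put $\lambda_k=1/(2s)$ if $k$ is linked, and $\lambda_k=3/2$ otherwise.

**Lemma 9.** In either game, if $T_{k-1}$ forces $\langle x,t_{k-1}\rangle\ge A$ with $A>0$, then $T_k$ forces $\langle x,t_k\rangle\ge\lambda_kA$.

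*Proof.* Apply Lemma 8 to $t_k=ct_{k-1}+se_k$, and then use $T_{k-1}$ once more. This reaches a point with
$$\langle x,e_k\rangle\ge cA/s\qquad\text{and}\qquad\langle x,t_{k-1}\rangle\ge A.$$
At this point $\langle x,t_k\rangle\ge2cA\ge\frac32A$, which settles the unlinked case.

If $k$ is linked, then $Q_{w_k}t_k=\frac q2(t_{k-1}+e_k)$. By Lemma 7(1), presenting $w_k$ reaches a point $x'$ with
$$\langle x',t_k\rangle\ge\frac q2\Big(1+\frac cs\Big)A=\frac{q^2}{2s}A\ge\frac{A}{2s}.\qquad∎$$

The number of unlinked indices is $b=\lfloor(d-1)/m\rfloor\le3s(d-1)$. We have $3s\le1$, and $\tau^\tau\ge e^{-1/e}>2/3$ for all $\tau>0$. Thus
$$\prod_{k=2}^d\lambda_k=\frac{(3s)^b}{(2s)^{d-1}}\ge\Big(\frac{(3s)^{3s}}{2s}\Big)^{d-1}\ge(3s)^{-(d-1)}=(6\delta)^{-(d-1)}.\tag{6}$$
In the scaled game, $T_1$ forces $\langle x,t_1\rangle\ge1$. Lemma 9 and (6) give $G(T)\ge(6\delta)^{-(d-1)}$.

### 4.4 Unscaled vectors and arbitrary ties

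Only the base of the induction has to change. The index 2 is linked, so $T_2=\{t_1,t_2,w_2\}$. We show that in the unscaled game $T_2$ forces
$$\langle x,t_2\rangle\ge\frac1{14s}=\frac{\lambda_2}7 .$$
Lemma 9 and (6) then give the bound on $G_*(T)$.

Write $p=\langle x,e_1\rangle$, $z=\langle x,e_2\rangle$ and $z^*=c/(7s)$. The adversary repeats the following cycle, stopping as soon as $z\ge z^*$.

1. If $\operatorname{dist}(p,\mathbb Z)<1/7$, present $w_2$ once. This changes $(p,z)$ by $\pm(1,-1)/\sqrt2$. Since $1-1/\sqrt2>2/7$, in all cases we now have $\operatorname{dist}(p,\mathbb Z)\ge1/7$. If $z$ decreased, then the fractional part of $p$ is within $1/7$ of $1/\sqrt2$, so it exceeds $1/2$.

2. Present $t_1=e_1$ until $p\in(-1,0)$. Now $-6/7\le p\le-1/7$. If $z$ decreased in step 1, then also $p>-1/2$.

3. While $p>-c$, present $t_2$ and then $t_1$. Since $p\le-1/7$ and $z<z^*$, we have $\langle x,t_2\rangle=cp+sz<0$, so $t_2$ is added. The first coordinate becomes $p+c>0$, so $t_1$ is subtracted. Each such pair lowers $p$ by $1-c$ and raises $z$ by $s$.

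A complete cycle performs at least one pair in step 3, because $c>6/7$. If $z$ lost $1/\sqrt2$ in step 1, then a complete step 3 gains at least
$$s\,\frac{c-1/2}{1-c}=\frac{(c-1/2)(1+c)}s>2 .$$
So every complete cycle raises $z$ by at least $s$, and we eventually reach $z\ge z^*$.

Now present $t_1$ until $p\ge0$, and apply Lemma 7(1) with $t=w_2$ and $y=t_2$. Since $qc=c^2+sc\ge1$, we reach
$$\langle x,t_2\rangle\ge\frac q2z^*=\frac{qc}{14s}\ge\frac1{14s}.$$
This completes the proof of Theorem 2(b). ∎

## 5. Exponential growth for every $\delta<1$

**Proof of Theorem 2(c).** Define $c,s>0$ by $c^2=(1-\delta^2)/(1+\delta^2)$ and $s^2=1-c^2$. Then $c^2\ge1-\delta$ and $(1+c^2)/s^2=\delta^{-2}$.

Let $m$ be the power of two in $(4/c^2,8/c^2]$, and put $L=\lfloor d/m\rfloor\ge\lfloor(1-\delta)d/8\rfloor$. We show that $\Gamma(d,\delta)\ge2^L$. This is trivial if $L=0$, so assume $L\ge1$.

Let $H$ be an orthogonal $m\times m$ matrix with entries $\pm m^{-1/2}$, such as the normalized Sylvester–Hadamard matrix. Take orthonormal vectors $e_{k,i}\in\mathbb R^d$ for $1\le k\le L$ and $1\le i\le m$. Put $t_{1,i}=e_{1,i}$, and for $k\ge2$ put
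$$u_{k,i}=\sum_jH_{ij}\,t_{k-1,j},\qquad t_{k,i}=c\,u_{k,i}+s\,e_{k,i}.$$
By induction each layer $\{t_{k,i}\}_i$ is orthonormal. The set $T$ of all $t_{k,i}$ is linearly independent.

Let $f\in\operatorname{span}T$ be the dual basis vector of $t_{k,i}$. For $l\ge2$ we have $e_{l,j}=(t_{l,j}-cu_{l,j})/s$. So $f$ has coordinate $1/s$ (or $1$ if $k=1$) along $e_{k,i}$, and coordinates $-cH_{ji}/s$ along the vectors $e_{k+1,j}$ if $k<L$. Its other coordinates vanish. Hence $\|f\|^2\le(1+c^2)/s^2=\delta^{-2}$. The distance from $t_{k,i}$ to the span of the other vectors is $1/\|f\|$, so $\delta_T\ge\delta$.

We claim that in the scaled game the first $k$ layers force $\langle x,y\rangle\ge2^k$ for every unit vector of the form
$$y=m^{-1/2}\sum_i\sigma_it_{k,i},\qquad\sigma_i\in\{\pm1\}.$$
For $k=1$, set the coordinate along each $e_{1,i}$ to $\sigma_i$. This gives $\langle x,y\rangle=\sqrt m\ge2$.

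For $k\ge2$, the induction hypothesis applies to each $u_{k,i}$. Use Lemma 8 for $i=1,\dots,m$ in turn to obtain
$$\sigma_i\langle x,e_{k,i}\rangle\ge c\,2^{k-1}/s .$$
The $i$-th application does not change the coordinates along $e_{k,j}$ for $j\ne i$.

Write $y=y'+s\,m^{-1/2}\sum_i\sigma_ie_{k,i}$, where $y'$ lies in the span of the lower layers. The second summand contributes at least $c\sqrt m\,2^{k-1}>2^k$ to $\langle x,y\rangle$. By Lemma 7(2), the lower layers force $\langle x,y'\rangle\ge-\varepsilon$ for any $\varepsilon>0$, without changing that contribution. This proves the claim, and $k=L$ gives the theorem. ∎

**Proof of Corollary 3.** The first statement and the upper bound in the second follow from Theorems 1(a) and 2(b). For the remaining lower bound, combine three estimates.

- An orthonormal basis gives $\Gamma(d,\delta)\ge\sqrt d$ for every $\delta\le1$.
- If $\delta\le1/36$, Theorem 2(b) gives $\Gamma(d,\delta)\ge\delta^{-(d-1)/2}$.
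- If $1/36<\delta<1$, then $1-\delta\ge\frac14\ln(1/\delta)$, and Theorem 2(c) gives $1+\log_2\Gamma(d,\delta)\ge\frac d{32}\ln(1/\delta)$.

The additive 1 is absorbed because $\log_2\Gamma(d,\delta)\ge1/2$. ∎

## 6. Binary vectors: proof of Theorem 4

**Upper bound.** Let $d\ge2$. Let $T\subset\mathbb Z^d$ span $\mathbb R^d$ and consist of vectors of length at most $\ell$. Let $\hat T$ be the set of its normalized nonzero vectors.

A nonzero integer determinant has absolute value at least 1, so $\mu_{\hat T}\ge\ell^{-d}$. Dividing by $\ell$ turns greedy steps for $T$ into greedy steps for $\hat T$. Theorem 1(b) therefore gives
$$G(T)\le\ell\,G(\hat T)\le2\sqrt{d-1}\;\ell^{\,d+1}.$$
For $T=\{0,1\}^d$, take $\ell=\sqrt d$.

**Lower bound.** Let $h_n$ be the least positive distance from a vector of $\{0,1\}^n$ to a subspace spanned by vectors of $\{0,1\}^n$. We use the theorem of Alon and Vu [5, Theorem 3.2.2], in the form quoted in [1]:
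$$h_n=n^{-n/2+o(n)}.$$

Put $n=d-2$ and $h=h_n$. Choose a set $S$ and a vector $t$ attaining this distance, and place them in the first $n$ coordinates of $\mathbb R^d$. Write $t=u+h\nu$, where $u\in\operatorname{span}S$ and $\nu$ is a unit vector orthogonal to $S$. Put $v=e_{d-1}+e_d$. Both $v$ and $t+v$ are binary vectors.

Start at $0$ and present $e_{d-1}$. By symmetry we may assume that it is added, so the last two coordinates are $(1,0)$. While $\langle x,\nu\rangle<1/h$, do the following.

1. By Lemma 7(2), use $S$ to reach $\langle x,u\rangle<1-h\langle x,\nu\rangle$. Then $\langle x,t\rangle<1$. This inner product is an integer, so it is at most $0$.
2. Present $v$. As $\langle x,v\rangle=1$, it is subtracted, and the last two coordinates become $(0,-1)$.
3. Present $t+v$. As $\langle x,t+v\rangle\le-1$, it is added. The last two coordinates return to $(1,0)$, and $\langle x,\nu\rangle$ increases by $h$.

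The process ends with $\|x\|\ge1/h_{d-2}=d^{d/2-o(d)}$. ∎

The only tie occurs at the first step, and the other choice there negates the whole run. So a single fixed input sequence works against every tie-breaking rule.

**Consequence for scheduling.** Bosman et al. [6] conjecture that total completion time scheduling under $d$ scenarios has an optimal schedule whose imbalance is bounded by a function $g(d)$. They report an exponential lower bound on $g$.

For weights satisfying $w_j\ge2d\,w_{j+1}$, it is shown in [1, Section 4] that every optimal schedule is greedy with respect to the scenario incidence vectors of the jobs, and has imbalance at most $G(\{0,1\}^d)$. Theorem 4 bounds this imbalance by $2d^{d/2+1}$.

Conversely, take two machines, such weights, and the fixed sequence above as incidence vectors. Every optimal schedule then has imbalance at least $1/(\sqrt d\,h_{d-2})$ in some scenario. So the worst imbalance for these weights is $d^{d/2+o(d)}$, and any function $g$ in the conjecture must be at least $d^{d/2-o(d)}$.

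## 7. What remains open

The exponent of $1/\delta$ is now determined, as is the worst case in terms of $\mu_T$ up to a factor of 2. I have not determined the best constant in the base of the $\delta$-bound. For $\delta\le1/6$, Corollary 3 places every limit point of $\delta\,\Gamma(d,\delta)^{1/(d-1)}$, as $d\to\infty$, in $[1/6,1]$.
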